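\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ab}{\mathcal Ab_{\Q}}
\newcommand{\BU}{\mathbf U}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
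\renewcommand{\Im}{\operatorname{Im}}

\title[A direct construction of Polishchuk's phase function]{A direct construction of Polishchuk's phase function on an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk attached to each point of the complexified ample cone of an abelian variety a phase function on the Lagrangian-invariant objects of its derived category. He proved that this function is equivariant, lifts the argument of the central charge, and does not decrease along morphisms between transversal objects. We give a short proof of his theorem, in any characteristic. The phase is defined by an explicit formula, and its equivariance follows from the projection formula, Serre vanishing and Mumford's index theorem. The proof also shows that the transversality assumption can be dropped.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
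\medskip

Let $A$ be an abelian variety and let $\om$ be a point of its complexified ample cone $D_A$. A stability condition on $D^b(A)$ with central charge $\int_A e^{-\om}\operatorname{ch}(F)$ should assign a real number, the phase, to every Lagrangian-invariant object (LI-object). Examples of such objects are line bundles, simple semihomogeneous bundles and structure sheaves of points. The main theorem of \cite{P-ph}, Theorem 3.3.2 there, produces these numbers without a stability condition and shows that they have the expected properties. In particular, they are invariant under a central extension $\wt{\BU(\Q)}$ of the group of symplectic self-isogenies of $A\times\hat A$, which acts through Fourier--Mukai functors. Our aim is to give a simpler proof of this theorem (see Theorem \ref{main-thm}).

In \cite{P-ph} the phase is transported from $\OO_x$ by the group action, so this action has to be understood first. The proof uses the calculation of convolutions of LI-kernels in \cite{P-LIF}, with their shifts and multiplicities. It identifies two central extensions by Weil's lemma on big subsets and compares their splittings over a parabolic subgroup. To relate the phase to the central charge, it constructs an algebraic spin representation on the numerical Grothendieck group and shows that it preserves the Euler form. The recent papers \cite{Fan} and \cite{P-bd} quote these constructions from \cite{P-ph}, and we are not aware of another proof of the theorem.

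We start from a formula for the phase. If $F$ is an LI-sheaf and $\om=\beta+i\alpha$, then the polynomial $t\mapsto\int_A e^{-\beta-t\alpha}\operatorname{ch}(F)$ has only real roots $\la_s$, and we set
$$\phi_\om(F)=\frac1\pi\sum_s\arg(\la_s-i),\qquad -\pi<\arg<0.$$
The relation to the central charge is then built in, and the issue is equivariance. Let $\Phi$ be the functor attached to a symplectic isogeny $g$. Linear algebra determines $\phi_{g(\om)}(\Phi F)-\phi_\om(F)$ up to an integer, which a priori depends on $F$. We find this integer from the isomorphism
$$R\Ga(\Phi(F)\ot N)\simeq R\Ga(F\ot\Psi(N)),$$
where $\Psi$ is the transposed functor and $N$ is a sufficiently ample line bundle. The left side detects the cohomology sheaves of $\Phi(F)$. The right side lives in a single degree, which is minus a boundary value of $\phi_\om(F)$. This shows both that $\Phi(F)$ is a shifted sheaf and that the phase changes by an amount independent of $F$ (see Theorem \ref{key-thm}). The identification of the central extensions becomes a consequence. No result of \cite{P-ph} is used. From \cite{P-LIF} we take only the existence of the objects and kernels to which the statement refers.

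Several ingredients are borrowed. The interpretation of the index as a boundary value of an argument, the transformation rule of Lemma \ref{sympl-lem}, and the idea of reducing the phase inequality to the case of a point are Polishchuk's \cite[Thm.\ 1.2.1, Lem.\ 3.2.1, Thm.\ 3.3.2]{P-ph}. The above sum is, up to normalization, the Lagrangian phase of the deformed Hermitian--Yang--Mills equation \cite{JY}. Proposition \ref{index-prop} is essentially known (see \cite{Mukai-bun}, \cite{Gul}, \cite{dJO}), and we include a proof based on Mukai's methods. Testing an integral transform against a very ample line bundle is a device from Hacon's work on generic vanishing \cite{Hacon}. It is applied to $t$-structures on $D^b(A)$ in \cite[Prop.\ 2.1]{P-bd}. What we add is the observation that this test fixes the branch of the argument, and so replaces the group-theoretic part of the original proof.

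Section \ref{prelim-sec} collects the classical results that we quote and the linear algebra of Lagrangian subvarieties. In Section \ref{kernel-sec} we define phases and determine how they change under Fourier--Mukai functors. In Section \ref{phase-sec} we deduce the theorem.

\medskip
\noindent{\it Notations and conventions}.
The ground field $k$ is algebraically closed, of arbitrary characteristic. We set $n=\dim A$ and $X_A=A\times\hat A$. The Poincar\'e bundle is $\PP$, and $\PP_\xi\in\Pic^0(A)$ corresponds to $\xi\in\hat A$. The class of a line bundle $M$ is identified with the homomorphism $x\mapsto t_x^*M\ot M^{-1}$, so that $\NS(A)_\Q$ consists of the symmetric elements of $\Hom(A,\hat A)_\Q$. The duality $f\mapsto\hat f$ is extended $\C$-linearly. The domain $D_A\subset\NS(A)_\C$ consists of the classes $\beta+i\alpha$ with $\alpha,\beta$ real and $\alpha$ ample. As in \cite{P-ph}, $\chi(\ell(\om),[F])$ denotes the polynomial in $\om\in\NS(A)_\C$ whose value at the class of a line bundle $M$ is $\chi(F\ot M^{-1})$. The sign $\doteq$ means equality of functions of $\om$ up to a positive constant factor.

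\section{Preliminaries}\label{prelim-sec}

\subsection{Classical results}

We write $\Ab$ for the semisimple category of abelian varieties up to isogeny. Its subobjects of $A$ are the abelian subvarieties of $A$. A morphism $f$ of $\Ab$ has a graph $\Ga(f)$, the image of $x\mapsto(mx,(mf)x)$ for sufficiently divisible $m$. For an abelian subvariety $Y$, every $k$-point $v$ of $f(Y)$ comes from a $k$-point $(u,v)$ of $\Ga(f)$ with $u\in Y$.

For $\dim A=\dim A'$ the degree extends to a polynomial on $\Hom(A,A')_\C$ which behaves like a determinant. It is multiplicative for compositions and for block triangular matrices, it is invariant under duality, and it is nonzero exactly on invertible elements. The Euler characteristic extends to a form $\chi_A$ of degree $n$ on $\NS(A)_\C$, positive on the ample cone, with $\chi_A^2=\deg$ (see \cite[\S\S15, 16, 19]{Mum}). For $A=0$ we have $\chi_A=1$. We will use the following three theorems.

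\smallskip
\noindent(A) {\it The index theorem} \cite[\S16]{Mum}. Let $M$ be a line bundle with $\chi(M)\ne0$ and let $H$ be ample. Then all roots of $t\mapsto\chi_A(M+tH)$ are real. One has $H^j(A,M)\neq0$ for exactly one value $j=i(M)$, namely the number of positive roots counted with multiplicity. Also, $i(M)=0$ if and only if $M$ is ample.

\smallskip
\noindent(B) {\it Homogeneous bundles} \cite[Thm.\ 4.17]{Mukai-bun}. A vector bundle isomorphic to all its translates is an iterated extension of line bundles in $\Pic^0(A)$.

\smallskip
\noindent(C) {\it The Fourier transform} \cite[Thm.\ 2.2]{Mukai-F}. The functor $D^b(A)\to D^b(\hat A)$ with kernel $\PP$ is an equivalence. It sends $\OO_A$ to $\OO_0[-n]$.

\smallskip
By rescaling, $i(\mu)$ is defined for all $\mu\in\NS(A)_\Q$ with $\chi_A(\mu)\ne0$. By continuity, $\chi_A(\mu+t\alpha)$ has only real roots for all real $\mu$ and real ample $\alpha$. Note also that a real nef class $\mu$ with $\chi_A(\mu)\neq0$ is ample. Indeed, all roots of $\chi_A(\mu+tH)$ are then negative, so all rational classes near $\mu$ have index $0$.

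\subsection{The argument of a Lagrangian subvariety}\label{arg-sec}

An abelian subvariety $L\subset X_A$, with projections $p:L\to A$ and $q:L\to\hat A$, is {\it Lagrangian} if $\dim L=n$ and $\hat pq=\hat qp$. Two Lagrangians are {\it transversal} if their intersection is finite. The Lagrangians transversal to $L_\infty:=0\times\hat A$ are the graphs $\Ga(\mu)$ with $\mu\in\NS(A)_\Q$.

\begin{lem}\label{Lag-lem}
Let $L$ be Lagrangian, let $B=p(L)$, and let $\kappa:B\to A$ be the inclusion. There is $\mu\in\NS(B)_\Q$ such that $L$ is the fibered product in $\Ab$ of $\mu:B\to\hat B$ and $\hat\kappa:\hat A\to\hat B$. Moreover,
\begin{equation}\label{deg-eq}
\deg(q-\om p)\doteq\chi_L(\om)^2,\qquad\text{where }\ \chi_L(\om):=\chi_B(\mu-\om|_B).
\end{equation}
\end{lem}

\begin{proof}
We work in $\Ab$. Write $p=\kappa p_0$, so that $\hat p_0\hat\kappa q=\hat q\kappa p_0$. Since $\hat p_0$ is injective, $\hat\kappa q$ vanishes on $\ker p_0$. Hence $\hat\kappa q=\mu p_0$ for some $\mu$, which is symmetric because $\hat p_0\mu p_0=\hat pq$ is. Thus $L$ is contained in the fibered product, and both have dimension $n$. In particular, $q-\om p$ restricts to an isomorphism $\ker p_0\to\ker\hat\kappa$ independent of $\om$. On the quotients it induces $\mu-\hat\kappa\om\kappa:B\to\hat B$. This gives \eqref{deg-eq}.
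\end{proof}

We write $L=L(B,\mu)$. By \eqref{deg-eq}, for a rational class $\beta$ the graph $\Ga(\beta)$ is transversal to $L$ if and only if $\chi_L(\beta)\ne0$.

Let $e=\dim B$ and $\om=\beta+i\alpha\in D_A$. By (A),
$$\chi_L(\beta+t\alpha)=\chi_B(\alpha|_B)\cdot(\la_1-t)\cdots(\la_e-t)$$
with real $\la_s$. We define
\begin{equation}\label{theta-eq}
\theta_L(\om)=\frac1\pi\sum_{s=1}^e\arg(\la_s-i),\qquad -\pi<\arg(\la_s-i)<0.
\end{equation}
For example, $\theta_{L_\infty}=0$.

\begin{lem}\label{theta-lem}
(i) The function $\theta_L$ is continuous and nonpositive on $D_A$, and $\chi_L(\om)\in\R_{>0}\cdot\exp(\pi i\theta_L(\om))$. If $(\Re\om)|_B=\mu$ then $\theta_L(\om)=-e/2$.

\noindent(ii) Let $\beta\in\NS(A)_\Q$ satisfy $\chi_L(\beta)\neq0$. As $\om\in D_A$ tends to $\beta$, the function $\theta_L(\om)$ tends to
$$\theta_L(\beta):=-i(\mu-\beta|_B).$$
\end{lem}

\begin{proof}
(i) The roots depend continuously on $\om$, and the formula for $\chi_L(\om)$ is obtained by setting $t=i$. If $\beta|_B=\mu$ then all the roots are zero.

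(ii) On a small ball around $\beta$ the polynomial $\chi_L$ has a continuous argument. The intersection of this ball with $D_A$ is convex, so the limit exists. We compute it along $\beta+i\epsilon H$ with $H$ ample. The corresponding roots are $\la_s/\epsilon$, where the $\la_s\neq0$ are the roots of $\chi_B((\mu-\beta|_B)-tH|_B)$. A positive root contributes $0$ to the limit and a negative root contributes $-1$. By (A) there are $i(\mu-\beta|_B)$ negative roots.
\end{proof}

If $H$ is ample then so is $\mu+mH|_B$ for large $m$. Therefore
\begin{equation}\label{negative-eq}
L\text{ is transversal to }\Ga(-mH)\ \text{ and }\ \theta_L(-mH)=0\qquad\text{for }m\gg0.
\end{equation}

\subsection{Symplectic isogenies}

An isomorphism $g:X_A\to X_{A'}$ in $\Ab$ is {\it symplectic} if
$$g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad g^{-1}=\begin{pmatrix}\hat d&-\hat b\\-\hat c&\hat a\end{pmatrix}.$$
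Equivalently, $g$ preserves the pairing $\langle(p_1,q_1),(p_2,q_2)\rangle=\hat p_1q_2-\hat q_1p_2$ between morphisms to $X_A$. In particular, it takes Lagrangians to Lagrangians. The first assertion of the next lemma is standard (see \cite{Mukai-spin}, \cite{GLO}).

\begin{lem}\label{sympl-lem}
For $\om\in D_A$ the element $a+b\om$ is invertible, and $g(\om):=(c+d\om)(a+b\om)^{-1}$ lies in $D_{A'}$. For every Lagrangian $L\subset X_A$, the function $\theta_{gL}(g(\om))-\theta_L(\om)$ is a continuous branch of $-\frac1{2\pi}\Arg\deg(a+b\om)$ on $D_A$.
\end{lem}

\begin{proof}
Put $J=a+b\om$. The pair $(-\hat b,\hat a)$ parametrizes the Lagrangian $g^{-1}(0\times\hat A')$. So $\deg J=\deg(\hat a+\om\hat b)$ is nonzero by \eqref{deg-eq} and Lemma \ref{theta-lem}(i). Thus $g(1,\om)=(1,\om')J$, where $\om'=g(\om)$.

Pairing $(1,\om)$ with itself shows that $\om'$ is symmetric. Pairing $(1,\bar\om)$ with $(1,\om)$ gives $\hat{\bar J}(\Im\om')J=\Im\om$. Hence $\Im\om'$ is nondegenerate. It equals $u^*\Im\om+v^*\Im\om$, where $J^{-1}=u+iv$ with $u,v$ real, so it is nef and therefore ample.

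Finally, let $(p,q)$ parametrize $L$, so that $(p',q')=g(p,q)$ parametrizes $gL$. Pairing $(1,\om)$ with $(p,q)$ gives $\hat J(q'-\om'p')=q-\om p$. By \eqref{deg-eq},
$$\deg(J)\cdot\chi_{gL}(\om')^2\doteq\chi_L(\om)^2.$$
It remains to take arguments.
\end{proof}

\section{Invariant objects and kernels}\label{kernel-sec}

\subsection{Cohomology of invariant sheaves}

For a $k$-point $(x,\xi)$ of $X_A$ set
$$T_{(x,\xi)}F=t_x^*F\ot\PP_\xi^{-1}.$$

\begin{defi}
Let $L\subset X_A$ be Lagrangian. An object $F\in D^b(A)$ is {\it $L$-invariant} if $T_lF\simeq F$ for all $l\in L(k)$. It is {\it semihomogeneous of type $L$} if in addition it is a shift of a nonzero coherent sheaf.
\end{defi}

The LI-objects of \cite{P-LIF}, \cite{P-ph} are semihomogeneous: for them the isomorphisms $T_lF\simeq F$ are required to form a compatible family over $L$. We will not need this extra structure. The sign in $T_{(x,\xi)}$ is chosen so that the simple semihomogeneous bundle $V_\mu$ with $c_1/\operatorname{rk}=\mu$ has type $\Ga(\mu)$. This is the normalization in which \cite[Thm.\ 3.3.2]{P-ph} is stated. The sheaves $\OO_x$ have type $L_\infty$.

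A sheaf $W$ of type $\Ga(\nu)$ has fibers of constant dimension, so it is a vector bundle. Since $T_{(x,\xi+\xi')}(F\ot W)\simeq T_{(x,\xi)}F\ot T_{(x,\xi')}W$, we see that
\begin{equation}\label{tensor-eq}
F\text{ has type }L(B,\mu)\ \Longrightarrow\ F\ot W\text{ has type }L(B,\mu+\nu|_B).
\end{equation}

\begin{prop}\label{index-prop}
Let $F$ be a sheaf of type $L=L(B,\mu)$.

\noindent(i) One has $\chi(\ell(\om),[F])\doteq\chi_L(\om)$.

\noindent(ii) If $\chi_B(\mu)\neq0$ then $H^j(A,F)\ne0$ exactly for $j=i(\mu)$.
\end{prop}

\begin{proof}
In (ii) it suffices to prove the vanishing, since $\chi(F)\ne0$ by (i).

Assume first that $B=A$, so that $F$ is a bundle, of rank $r$ say. Choose $m>0$ with $m\mu\in\NS(A)$, and a line bundle $M$ of class $m^2\mu$. Then
$$t_x^*[m]^*F\simeq[m]^*t_{mx}^*F\simeq[m]^*(F\ot\PP_{(m\mu)x})\simeq[m]^*F\ot\PP_{(m^2\mu)x}.$$
So $[m]^*F\ot M^{-1}$ is homogeneous. By (B), $[m]^*F$ is an iterated extension of $r$ line bundles of class $m^2\mu$. Since $[m]^*$ multiplies Euler characteristics by $m^{2n}$, we get $\chi(\ell(\om),[F])=r\chi_A(\mu-\om)$.

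Now let $\chi_A(\mu)\ne0$ and put $U=[m]_*\OO_A$. By (A), for all $P'\in\Pic^0(A)$ the space
$$H^j(F\ot P'\ot U)=H^j([m]^*(F\ot P'))$$
vanishes unless $j=i(\mu)$. The bundle $U$ is homogeneous, so it has a filtration with quotients in $\Pic^0(A)$. Let $j$ be the smallest integer such that $H^j(F\ot P)\neq0$ for some $P\in\Pic^0(A)$. Choose $P'$ so that the filtration of $P'\ot U$ starts with $P$. By minimality of $j$, the map $H^j(F\ot P)\to H^j(F\ot P'\ot U)$ is injective, so $j=i(\mu)$. For the largest such $j$, choose $P'$ so that $P$ is the last quotient. Then $H^j(F\ot P'\ot U)\to H^j(F\ot P)$ is surjective, and again $j=i(\mu)$. This settles the case $B=A$.

In general let $\pi:A\to A/B$ be the projection. By Lemma \ref{Lag-lem}, $L$ contains $0\times\pi^*\Pic^0(A/B)$, so $F\ot\pi^*P\simeq F$ for all $P\in\Pic^0(A/B)$. Let $\gamma:C\to\supp F$ be a map from a smooth connected projective curve. The quotient of $\gamma^*F$ by its torsion is a bundle of some rank $r>0$. Taking determinants, we find that $(\pi\gamma)^*P^r$ is trivial for all $P$. As $\Pic^0(A/B)$ is divisible, $(\pi\gamma)^*$ vanishes on it, and so $\pi\gamma$ is constant. It follows that $\supp F$ lies in a finite union of cosets of $B$.

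Let $I$ be the ideal of this union, with its reduced structure. It is preserved by translations by $B$. Hence the finitely many nonzero sheaves $I^sF/I^{s+1}F$ are $L$-invariant, and so are their summands supported on the individual cosets. Each summand is a translate of $\kappa_*E$ for a sheaf $E$ on $B$. The map $(x,\xi)\mapsto(x,\hat\kappa\xi)$ sends $L$ onto $\Ga(\mu)\subset X_B$, so $E$ is $\Ga(\mu)$-invariant. The first case applies to each nonzero $E$. Both (i) and the vanishing in (ii) are preserved by translations and extensions, so they hold for $F$.
\end{proof}

\begin{defi}\label{phase-defi}
Let $F=G[m]$, where $G$ is a sheaf of type $L$. The {\it phase} of $F$ at $\om\in D_A$ is
$$\phi_\om(F)=\theta_L(\om)+m.$$
\end{defi}

By Proposition \ref{index-prop}(i), the roots in \eqref{theta-eq} are determined by $G$, so the phase depends only on $F$ and $\om$. By \eqref{tensor-eq}, for a bundle $W$ of type $\Ga(\nu)$ we have
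\begin{equation}\label{tensor-phase-eq}
\phi_{\om+\nu}(F\ot W)=\phi_\om(F).
\end{equation}

\subsection{Transformation of phases}

For $u=(x,\xi)$ we write $u^-=(x,-\xi)$.

\begin{defi}
Let $g:X_A\to X_{A'}$ be symplectic. A {\it $g$-kernel} is a nonzero coherent sheaf $K$ on $A\times A'$ such that $T_{(u^-,v)}K\simeq K$ for all $k$-points $(u,v)$ of $\Ga(g)$.
\end{defi}

The sheaves $S(g)$ that define the functors $\Phi_g$ of \cite{P-LIF}, \cite{P-ph} are $g$-kernels by their definition. Since $t_{(x,\xi)}^*\PP\simeq\PP\ot(\PP_\xi\boxtimes\PP_x)$, the Poincar\'e bundle is a $g$-kernel for $A'=\hat A$ and $g(x,\xi)=(-\xi,x)$.

A $g$-kernel $K$ gives functors in both directions,
$$\Phi_K(F)=Rp_{2*}(p_1^*F\ot^{\mathbb L}K),\qquad\Psi_K(G)=Rp_{1*}(K\ot^{\mathbb L}p_2^*G).$$
Replacing $K$ by $T_{(u^-,v)}K$ and using the projection formula, we obtain
\begin{equation}\label{intertwine-eq}
\Phi_K(T_uF)\simeq T_v\Phi_K(F),\qquad\Psi_K(T_{v^-}G)\simeq T_{u^-}\Psi_K(G)
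\end{equation}
for $(u,v)\in\Ga(g)$. Let us set
$$\tau_g(\om)=\theta_{gL_\infty}(g(\om)).$$
By Lemma \ref{sympl-lem}, this is a continuous branch of $-\frac1{2\pi}\Arg\deg(a+b\om)$.

\begin{thm}\label{key-thm}
Let $K$ be a $g$-kernel and let $F$ be semihomogeneous of type $L$. Then $\Phi_K(F)$ is semihomogeneous of type $gL$, and for all $\om\in D_A$
$$\phi_{g(\om)}(\Phi_K(F))=\phi_\om(F)+\tau_g(\om).$$
\end{thm}

\begin{proof}
We may assume that $F$ is a sheaf. By \eqref{intertwine-eq}, $\Phi_K(F)$ is $gL$-invariant. Fix an ample line bundle $H$ on $A'$, take $m\gg0$, and put $N=H^{\ot m}$ and $\beta'=-mH$. By \eqref{negative-eq}, $\Ga(\beta')$ is transversal to $gL_\infty$ and to $gL$, and
\begin{equation}\label{zero-eq}
\theta_{gL_\infty}(\beta')=\theta_{gL}(\beta')=0.
\end{equation}
Thus $g^{-1}\Ga(\beta')$ is transversal to $L_\infty$ and to $L$. In other words, it is the graph of a class $\beta\in\NS(A)_\Q$ with $\chi_L(\beta)\ne0$. Since $g\Ga(\beta)=\Ga(\beta')$, the element $a+b\beta$ is invertible, and $g(\om)\to\beta'$ as $\om\to\beta$.

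By Serre's theorems for the projection $p_1$, the object $W=\Psi_K(N)$ is a nonzero sheaf. Since $N$ has type $\Ga(-\beta')$, it follows from \eqref{intertwine-eq} that $W$ has type $\Ga(-\beta)$. In particular, $W$ is a vector bundle. The projection formula gives
$$H^j(A',\Phi_K(F)\ot N)\simeq H^j(A,F\ot W).$$
By \eqref{tensor-eq} and Proposition \ref{index-prop}(ii), the right side is nonzero exactly for $j=-\theta_L(\beta)$. By Serre's theorems on $A'$, the left side equals $H^0(A',\mathcal H^j(\Phi_K(F))\ot N)$, and it is nonzero exactly when $\mathcal H^j(\Phi_K(F))\neq0$. Therefore
$$\Phi_K(F)\simeq G[\theta_L(\beta)]$$
for a nonzero sheaf $G$. This proves the first assertion and shows that
$$\phi_{g(\om)}(\Phi_K(F))-\phi_\om(F)=\theta_{gL}(g(\om))+\theta_L(\beta)-\theta_L(\om).$$
By Lemma \ref{sympl-lem}, this function and $\tau_g$ are continuous branches of the same multivalued function on $D_A$, so they differ by a constant. By Lemma \ref{theta-lem}(ii) and \eqref{zero-eq}, both tend to $0$ as $\om\to\beta$. Hence they are equal.
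\end{proof}

\subsection{The central extension}\label{ext-sec}

Let $\BU(\Q)$ be the group of symplectic automorphisms of $X_A$ in $\Ab$. The statement of the main theorem involves two central extensions of $\BU(\Q)$ by $\Z$.

The first is $\wt{\BU(\Q)}=\BU(\Q)\times\Z$, with the product
$$(g_1,m_1)(g_2,m_2)=(g_1g_2,m_1+m_2+\la(g_1,g_2)).$$
Here $\la(g_1,g_2)$ is the integer such that the convolution kernel of $\Phi_{g_1}\Phi_{g_2}$ has the form $K[\la(g_1,g_2)]$ with $K$ a sheaf (see \cite{Orlov}, \cite{P-LIF}). We reprove its existence below. The element $(g,m)$ acts on objects by $F\mapsto\Phi_g(F)[m]$.

The second, $U^\Delta_\Q$, is the part of the group $U^\Delta$ of \cite{P-ph} lying over $\BU(\Q)$. It consists of the pairs $(g,f)$, where $f$ is a holomorphic function on $D_A$ with $\deg(a+b\om)=\exp(-2\pi if(\om))$. The product is $(g_1,f_1)(g_2,f_2)=(g_1g_2,f_1\circ g_2+f_2)$. It is well defined because the relation $g(1,\om)=(1,g(\om))(a+b\om)$ makes $a+b\om$ a cocycle. This group acts on $D_A\times\C$ by
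$$(g,f)(\om,z)=(g(\om),z-f(\om)).$$
We denote by $(g,f_g)$ the unique element over $g$ with $\Re f_g=\tau_g$.

\begin{prop}\label{ext-prop}
(i) If $K_1$ is a $g_1$-kernel and $K_2$ is a $g_2$-kernel, then the convolution kernel of $\Phi_{K_1}\Phi_{K_2}$ is $K[\la]$, where $K$ is a $g_1g_2$-kernel and
$$\la=\tau_{g_1}(g_2(\om))+\tau_{g_2}(\om)-\tau_{g_1g_2}(\om).$$
Hence $\iota(g,m)=(g,f_g+m)$ is an isomorphism of extensions $\wt{\BU(\Q)}\to U^\Delta_\Q$.

\noindent(ii) If $b$ is invertible and $H$ is ample, then $\Re f_g(itH)\to-n/2$ as $t\to+\infty$. No other isomorphism of these extensions has this property.
\end{prop}

\begin{proof}
(i) Let $C$ be the convolution. Its derived restriction to $\{x\}\times A$ is $\Phi_{K_1}\Phi_{K_2}(\OO_x)$. By Theorem \ref{key-thm}, this object has type $g_1g_2L_\infty$, and its phase at $g_1g_2(\om)$ is $\tau_{g_1}(g_2(\om))+\tau_{g_2}(\om)$. A sheaf of the same type has phase $\tau_{g_1g_2}(\om)$. So $\la$ is an integer, and the derived restrictions of $C[-\la]$ to all fibers of $p_1$ are nonzero sheaves. A complex with this property is a sheaf \cite[Lem.\ 3.31]{Huy}. It is a $g_1g_2$-kernel because the convolution of $T_{(u^-,v)}K_2$ with $T_{(v^-,w)}K_1$ is $T_{(u^-,w)}C$. Finally, $f_{g_1}\circ g_2+f_{g_2}$ and $f_{g_1g_2}+\la$ differ by an integer and have the same real part, so they are equal.

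(ii) Put $\nu=-b^{-1}a$. Then $g^{-1}L_\infty=\Ga(\nu)$ and $gL_\infty=\Ga(db^{-1})$. By Lemma \ref{sympl-lem} for $L=\Ga(\nu)$, the sum $\tau_g+\theta_{\Ga(\nu)}$ is constant. At $\om=\nu+iH$ the real part of
$$g(\om)=(c+d\nu+idH)(ibH)^{-1}$$
is $db^{-1}$, so both summands equal $-n/2$ by Lemma \ref{theta-lem}(i). Thus $\tau_g=-n-\theta_{\Ga(\nu)}$. For $\om=itH$ the roots in \eqref{theta-eq} tend to $0$ as $t\to+\infty$, so $\theta_{\Ga(\nu)}(itH)\to-n/2$. This gives the limit.

For uniqueness it suffices to see that the elements with invertible $b$ generate $\BU(\Q)$. The element
\begin{equation}\label{h-eq}
h_m=\begin{pmatrix}1&(mH)^{-1}\\0&1\end{pmatrix}
\end{equation}
sends $\Ga(-mH)$ to $L_\infty$. By \eqref{negative-eq}, for any given Lagrangian $L$ and $m\gg0$ the Lagrangian $h_mL$ is therefore a graph. Taking $L=gL_\infty$, we see that both factors in $g=h_m^{-1}\cdot h_mg$ have an invertible upper right entry.
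\end{proof}

Part (ii) is the condition that defines the homomorphism $\iota$ in \cite[Thm.\ 2.3.2]{P-ph}. So the action of $\wt{\BU(\Q)}$ on $D_A\times\C$ through our $\iota$ is the one considered there.

\section{The phase function}\label{phase-sec}

\subsection{Properties of phases}

For $\sigma=(\om,z)\in D_A\times\C$ and a semihomogeneous object $F$, we set
$$\phi_\sigma(F)=\Re z+\phi_\om(F).$$

\begin{thm}[cf.\ {\cite[Thm.\ 3.3.2]{P-ph}}]\label{main-thm}
The following holds for all $\sigma=(\om,z)$ and all semihomogeneous objects of $D^b(A)$, in particular for all LI-objects.

\noindent(i) For $\wt g\in\wt{\BU(\Q)}$ one has $\phi_{\wt g(\sigma)}(\wt g(F))=\phi_\sigma(F)$. Also, $\phi_\sigma(F[m])=\phi_\sigma(F)+m$.

\noindent(ii) One has $\exp(\pi iz)\cdot\chi(\ell(\om),[F])\in\R_{>0}\cdot\exp(\pi i\phi_\sigma(F))$.

\noindent(iii) For $\mu\in\NS(A)_\Q$ one has
$$\phi_\sigma(V_\mu)=\Re z+\frac1{2\pi}\Arg\deg(\om-\mu),$$
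where $\Arg\deg$ is the continuous branch on $D_A$ equal to $-n\pi$ at $iH$ for ample $H$.

\noindent(iv) If $\Ext^j(F_1,F_2)\ne0$ then
$$\phi_\sigma(F_1)\le\phi_\sigma(F_2)+j.$$
If the types of $F_1$ and $F_2$ are transversal, there is exactly one such $j$, the index $i(F_1,F_2)$.
\end{thm}

\begin{proof}
(i) Let $\wt g=(g,m)$. By Theorem \ref{key-thm},
$$\phi_{\wt g(\sigma)}(\wt g(F))=(\Re z-\tau_g(\om)-m)+(\phi_\om(F)+\tau_g(\om)+m)=\phi_\sigma(F).$$
The rule for shifts is part of Definition \ref{phase-defi}.

(ii) This follows from Proposition \ref{index-prop}(i) and Lemma \ref{theta-lem}(i).

(iii) By Lemma \ref{theta-lem}(i), $2\pi\theta_{\Ga(\mu)}(\om)$ is a continuous argument of $\chi_A(\mu-\om)^2=\deg(\om-\mu)$, and it equals $-n\pi$ at $\om=\mu+iH$.

(iv) We may apply to both objects a shift, a twist by a line bundle, or the Fourier transform, changing $A$ and $\om$ accordingly. These equivalences preserve the Ext-groups. By \eqref{tensor-eq}, \eqref{tensor-phase-eq} and Theorem \ref{key-thm}, they also preserve the difference of the two phases and the transversality of the types.

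After a sufficiently ample twist, the type of $F_2$ is transversal to $\Ga(0)=A\times0$. After the Fourier transform it is transversal to $L_\infty$. So we may assume that $F_2$ is a vector bundle, of type $\Ga(\nu)$ say. Then $F_2^\vee$ has type $\Ga(-\nu)$, and we replace $(F_1,F_2,\om)$ by $(F_1\ot F_2^\vee,\OO,\om-\nu)$. This preserves the same data, by \eqref{tensor-eq}, \eqref{tensor-phase-eq} and the equality $\phi_{\om-\nu}(\OO)=\phi_\om(F_2)$. A second Fourier transform and a shift reduce us to the case $F_2=\OO_0$.

Write $F_1=G[m]$, where $G$ is a sheaf of type $L$. If $\Ext^j(F_1,\OO_0)=\Ext^{j-m}(G,\OO_0)$ is nonzero, then $m\le j$. Since $\theta_L\le0$, we get
$$\phi_\om(F_1)=\theta_L(\om)+m\le j=\phi_\om(\OO_0)+j.$$
If $L$ is transversal to $L_\infty$, then $G$ is a vector bundle, and the Ext-group is nonzero exactly for $j=m$.
\end{proof}

\begin{rem}
In \cite{P-ph} LI-objects are taken up to translations, twists by $\Pic^0(A)$ and passing to $F^{\oplus N}$. For $\wt g=(g,m)$ and $F$ of type $L$, the class $\wt g(F)$ is that of an LI-object of type $gL$ in the same cohomological degree as $\Phi_g(F)[m]$. Our phase depends only on the type and the degree. So it descends to these classes, and (i) is the invariance asserted there.

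Properties (i) and (iii) determine the function on LI-objects uniquely, since an element \eqref{h-eq} carries any class to that of a shift of some $V_\mu$. Hence $\phi_\sigma$ is the function constructed in \cite{P-ph}, and \eqref{theta-eq} is a closed formula for it.
\end{rem}

\end{document}
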